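\documentclass[tightenlines,nofootinbib,preprint,aps,eqsecnum,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Global Collective and Relative Variables for the Radiation Field
and for Charged Particles plus the Electro-Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

In the rest-frame instant form of dynamics the internal 3-center of mass is
removed by the constraints $\vec P\approx 0$, $\vec K\approx 0$. For the
radiation field, canonical relative variables have been available only on a
subset of configurations, selected by infinitely many integral conditions. We
construct one canonical transformation that covers every non-zero field whose
energy and boost integrals converge absolutely. It gives the Newton-Wigner
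center of mass and an unconstrained transverse relative field. The invariant
mass and the rest spin are exactly the free energy and angular momentum of
this field, which therefore obeys the free Maxwell equations.\medskip

For $N$ dressed charged particles plus radiation we remove the recoil coupling
by a further canonical transformation. The invariant mass becomes the rest mass
of the matter plus the energy of a free relative field. We also obtain
unconstrained relative variables for the Klein-Gordon field of any mass. This
answers, in the Wigner-covariant setting, a question of Longhi and Materassi.

\end{abstract}

\maketitle

\section{Introduction}

In Ref.\cite{II}, cited below as II, Alba, Crater and Lusanna studied the
relative motion of positive-energy particles with Grassmann-valued charges
coupled to the transverse electro-magnetic field. They used the rest-frame
instant form of dynamics \cite{CL,I}. There an isolated system is a decoupled
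center of mass carrying an invariant mass $M$ and a rest spin $\vec S$. The
internal degrees of freedom live on the 3-spaces orthogonal to the total
4-momentum. They carry Poincar\'e generators $E$, $\vec P$, $\vec J$, $\vec K$
and are subject to
\beq
 \vec P\approx 0,\qquad \vec K\approx 0. \label{1.1}
\eeq
We call $\Sigma$ the surface (\ref{1.1}). On it $E=M$ and $\vec J=\vec S$.
Finding relative variables means finding independent canonical coordinates on
$\Sigma$.\medskip

The main result of II is a solution of this problem for three systems: two
particles with the Coulomb plus Darwin potential, the radiation field, and the
two together. The field is treated with the modulus-phase method of Longhi and
Materassi \cite{LM,LuM}, which brings several limitations. The field must
satisfy infinitely many integral conditions, related to super-translations.
The relative variables are restricted by the positivity of the modulus. In the
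massless case the collective coordinate is read off from the phase at
$\vec k=0$ (Appendix A of II). The Conclusions of II point out that only part
of the configurations with finite generators is covered. Longhi and Materassi
had already asked, in the Introduction of Ref.\cite{LM}, whether such
restrictions must appear in every definition of relative variables for a field.
For the coupled system, II finds that matter and radiation still act on each
other through Eqs.(\ref{1.1}), even after the dressing transformation of
Ref.\cite{I} has made all the generators additive.\medskip

In this paper we prove the following results.\medskip

A) Every non-zero radiation field with
$\int d^3\sigma\,(1+|\vec\sigma|)(\vec E^2+\vec B^2)<\infty$ is canonically
equivalent to a Newton-Wigner pair $\vec q$, $\vec p$ and an arbitrary non-zero
transverse field $b$ of the same class. The generators take the
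Bakamjian-Thomas form \cite{BT} with $M=E(b)$ and $\vec S=\vec J(b)$. The zero
field is the only configuration left out, and it has to be.\medskip

B) For $N$ particles plus a radiation field with additive generators there is a
canonical basis in which
\beq
 M=M_{mat}(\vec\rho_a,\vec\pi_a)+E(b),\qquad
 \vec S=\sum_{a=1}^{N-1}\vec\rho_a\times\vec\pi_a+\vec J(b), \label{1.2}
\eeq
with no constraint and no coupling left.\medskip

C) Unconstrained, rotation-covariant canonical relative variables exist for
every non-zero Klein-Gordon field in the corresponding class.\medskip

Several ingredients are known. The splitting of a relativistic system into its
center of mass and an abstract internal space goes back to
Refs.\cite{Sou,PP}; see Ref.\cite{SG} for recent accounts. It does not supply
canonical coordinates on that space. When a particle is present they come from
the Lee-Low-Pines transformation \cite{LLP}. For a field alone, the collective
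coordinates of soliton theory \cite{GS} leave the remaining field constrained.
Jaekel and Reynaud \cite{JR} used the dilatation generator to define the time of
an electro-magnetic field. Absorbing finitely many variables by a shift of
infinitely many modes is the Hilbert hotel argument; for a recent use in
symplectic geometry see Ref.\cite{Abb}. To our knowledge A), B) and C) are new.
The step that makes A) and C) global is to describe the field at the instant
when its dilatation generator has a fixed non-zero value. At that instant the
vector potential cannot vanish, so it has a size and a center.\medskip

In Section II we recall the Newton-Wigner decomposition and apply it to
interacting particles. In Section III we prove A), and in Section IV we prove
B). Section V contains final remarks. The Klein-Gordon field is treated in
Appendix A, and the analytic estimates are collected in Appendix B. We put
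$c=1$ and fix once and for all a unit of length and a unit of action.

\section{Relativistic Mechanics: the Center of Mass of an Interacting System}

This Section contains known material \cite{Sou,PP,Osb}, derived in the form
needed later.

\subsection{The Newton-Wigner Decomposition}

Let the Poincar\'e group act on a phase space with symplectic form $\Omega$,
and let the total 4-momentum be time-like and future-pointing. As in II,
$-\vec K/E$ is the center of energy. Under the space translation $T_x$ the
generators $E$ and $\vec P$ are unchanged, while
\beq
 \vec J\circ T_x=\vec J+\vec x\times\vec P,\qquad
 \vec K\circ T_x=\vec K-\vec x\,E. \label{2.1}
\eeq
Thus $\Sigma$ meets each translation orbit in $\{\vec P=0\}$ exactly once.
\medskip

Suppose that a point $z$ and a group element $g$ both depend on some
parameters. Write $\Omega(z)$ for the pull-back of $\Omega$ to the parameter
space, and $G_X$ for the generator of a Lie algebra element $X$. The variation
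of $gz$, carried back by $g^{-1}$, is $\delta z$ plus the Hamiltonian vector
field of $G_{g^{-1}\delta g}$. Inserting this in $\Omega$ and using the
Maurer-Cartan equation gives
\beq
 \Omega(gz)=\Omega(z)+d\,[G_{g^{-1}dg}(z)]. \label{2.2}
\eeq
In particular, for the flow $\varphi_u$ of a single function $G$,
\beq
 \Omega(\varphi_u z)=\Omega(z)+dG\wedge du. \label{2.3}
\eeq

Let $\Lambda_h$ be the pure boost to the 4-velocity $(\gamma;\vec h)$, with
$\gamma=\sqrt{1+\vec h^2}$. Every configuration can be written uniquely as
\beq
 z=T_Y\,\Lambda_h\,z_o,\qquad z_o\in\Sigma,\qquad \vec h=\vec p/M, \label{2.4}
\eeq
where $\vec p=\vec P(z)$ and $M^2=E(z)^2-\vec p^{\,2}$. Indeed
$\Lambda_h^{-1}T_{-Y}z$ has zero momentum for every $\vec Y$. Its boost
generator is affine in $\vec Y$, with invertible linear part
$M(\vec Y_\perp+\gamma\vec Y_\parallel)$, so it vanishes for just one $\vec Y$.
This is the Fokker-Pryce center of inertia.\medskip

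Put $\vec S=\vec J(z_o)$. The rotational part of $\Lambda_h^{-1}d\Lambda_h$ is
$\vec h\times d\vec h/(1+\gamma)$, and its boost part does not contribute
because $\vec K(z_o)=0$. Hence Eq.(\ref{2.2}) gives
\bea
 \Omega(z)&=&\Omega(z_o)+d\Big[\vec p\cdot d\vec Y+
 \frac{\vec S\cdot(\vec p\times d\vec p)}{M(M+E)}\Big]
 =\Omega(z_o)+dp_r\wedge dq^r,\nonumber\\
 \vec q&=&\vec Y+\frac{\vec p\times\vec S}{M(M+E)}. \label{2.5}
\eea
Transforming the generators of $z_o$ with $T_Y\Lambda_h$, we find the
Bakamjian-Thomas form
\beq
 E=\sqrt{M^2+\vec p^{\,2}},\quad \vec P=\vec p,\quad
 \vec J=\vec q\times\vec p+\vec S,\quad
 \vec K=-E\,\vec q+\frac{\vec S\times\vec p}{M+E}. \label{2.6}
\eeq
So $\vec q$ is the Newton-Wigner position, and it remains to find canonical
coordinates on $\Sigma$.

\subsection{N Particles with the Coulomb plus Darwin Interaction}

By a {\it matter system} we mean an action as above on an open subset of the
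phase space of $N\geq 1$ particles, with $\vec P=\sum_i\vec\kappa_i$ and
$\vec J=\sum_i\vec\eta_i\times\vec\kappa_i$. Let $\vec\eta_+$,
$\vec\kappa_+=\vec P$, $\vec\rho_a$, $\vec\pi_a$ be linear Jacobi variables,
such as those of Eq.(2.1) of II. On $\Sigma$ we have $\vec\kappa_+=0$, and
Eq.(\ref{2.1}) gives $\vec\eta_+=(\vec K/E)|_{\vec\eta_+=0}$. Therefore
\beq
 \Omega(z_o)=\sum_a d\pi_{ar}\wedge d\rho_a^r,\qquad
 M=M_{mat}(\vec\rho_a,\vec\pi_a),\qquad
 \vec S=\vec S_{mat}=\sum_a\vec\rho_a\times\vec\pi_a, \label{2.7}
\eeq
where $M_{mat}$ is the energy at $\vec\kappa_+=0$. The relative variables that
accompany $\vec q$ are thus the Jacobi variables of $z_o$.\medskip

For charges $Q_i$ with $Q_i^2=0$ we take from Refs.\cite{CL,I} the Coulomb plus
Darwin generators. They are the free ones plus terms in $Q_iQ_j$, regular for
$\vec\eta_i\neq\vec\eta_j$, and they close the Poincar\'e algebra. Consider the
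configurations in which no two free straight world-lines are coplanar. They
form an open set of full measure, invariant under the free action and
containing no collisions. There each flow is a perturbation series around the
free flow, and the series terminates by nilpotency. The flows are therefore
complete and are found by finitely many quadratures. They integrate the algebra
to a group action, so these particles form a matter system whose coordinates
are polynomials in the $Q_i$.

\section{Global Collective and Relative Variables for the Radiation Field}

\subsection{The Phase Space and its Generators}

A configuration is a pair $z=(A,\Pi)$ of real transverse vector fields, with
$\Pi=\partial_\tau A=-\vec E_\perp$. We write
$\la\Pi,A\ra=\int d^3\sigma\,\Pi\cdot A$ and use a hat for the unitary Fourier
transform. Fix $\alpha$ with $\frac12\leq\alpha\leq 1$. The phase space
$\Gamma$ consists of the fields whose amplitude
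\beq
 a(\vec k)=|\vec k|\,\hat A(\vec k)+i\,\hat\Pi(\vec k) \label{3.1}
\eeq
lies in the Sobolev space $H^\alpha(\mathbb R^3)$. Equivalently,
$\int d^3\sigma\,(1+|\vec\sigma|)^{2\alpha}(\Pi^2+\vec B^2)<\infty$. For
$\alpha=\frac12$ these are all the fields with absolutely convergent energy and
boost integrals. For $\alpha=1$ we get the basis-independent form of the
condition $a,\vec\partial a\in L^2$ used in II. We put
$\Gamma^\times=\Gamma\setminus\{0\}$.\medskip

The Liouville form is $\theta=\la\Pi,dA\ra$, and $\Omega=d\theta$. Besides
$\vec J$, the value of $\theta$ on infinitesimal rotations, we need
\bea
 &&E=\frac12\int d^3\sigma\,(\Pi^2+\vec B^2),\qquad
 \vec K=-\frac12\int d^3\sigma\,\vec\sigma\,(\Pi^2+\vec B^2),\nonumber\\
 &&P_r=-\la\Pi,\partial_rA\ra,\qquad
 D=-\la\Pi,(1+\vec\sigma\cdot\vec\partial)A\ra. \label{3.2}
\eea
Since $E=\frac12\int d^3k\,|a|^2$ and
$\vec P=\frac12\int d^3k\,|a|^2\,\vec k/|\vec k|$, we have $|\vec P|<E$ on
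$\Gamma^\times$. Section IIA therefore applies to $\Gamma^\times$.\medskip

The energy generates the free evolution $U_t$, and $D$ generates the dilatations
\beq
 \Delta_s(A,\Pi)(\vec\sigma)=
 \big(e^{-s}A(e^{-s}\vec\sigma),\ e^{-2s}\Pi(e^{-s}\vec\sigma)\big). \label{3.3}
\eeq
These leave $D$ and $\vec J$ unchanged and multiply $E$ and $\vec P$ by
$e^{-s}$. Moreover $\Delta_sT_x=T_{e^sx}\Delta_s$ and
\beq
 D\circ U_t=D+t\,E,\qquad D\circ T_x=D+\vec x\cdot\vec P,\qquad
 \vec K\circ U_t=\vec K-t\,\vec P. \label{3.4}
\eeq

Even the free evolution is differentiable in time only on a dense subspace of
$\Gamma$. We use the subspace ${\cal S}$ of amplitudes that are smooth for
$\vec k\neq0$ and satisfy
\beq
 \sup_{\vec k}\,(1+|\vec k|)^j\,|\vec k|^{|I|}\,|\partial^Ia(\vec k)|<\infty
 \label{3.5}
\eeq
for all $j$ and all multi-indices $I$. Differential forms are evaluated on
smooth finite-parameter families in ${\cal S}$. We call a map {\it canonical} if
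it is a homeomorphism, if it and its inverse send such families to such
families, and if it preserves $\Omega$ on them. The continuity and smoothness
of all the maps below are proved in Appendix B.

\subsection{A Size and a Center for the Vector Potential}

We first assign to a potential a size and a center that do not depend on its low
frequencies. Let $\chi(k)$ be smooth and non-decreasing, with $\chi=0$ for
$k\leq1$, $\chi>0$ for $k>1$ and $\chi=1$ for $k\geq2$. Define
\beq
 n_\mu(A)=\int d^3k\,|\vec k|\,\chi^2(|\vec k|/\mu)\,|\hat A|^2,\qquad
 F(A)=\int_1^\infty\frac{d\mu}{\mu}\;n_\mu(A)^2. \label{3.6}
\eeq
The integral converges because $n_\mu\leq\|\vec B\|^2_{L^2}/\mu$. The function
$F$ is invariant under translations and rotations, and
\beq
 F(\Delta_sA)=\int_{e^s}^\infty\frac{d\mu}{\mu}\;n_\mu(A)^2. \label{3.7}
\eeq
If $A\neq0$, then $n_\mu$ is non-increasing in $\mu$ and positive for small
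$\mu$. So the right side of Eq.(\ref{3.7}) decreases from $+\infty$ to $0$,
with a strictly negative derivative wherever it is positive. Hence {\it each
non-zero potential has exactly one dilate with $F=1$}.\medskip

Now let $F(A)=1$. Then $\nu=n_1(A)>0$, and the filtered potential
$\tilde A=\chi(|\vec\partial|)A$ is non-zero. With
$w(\vec\sigma)=\sqrt{1+\vec\sigma^2}$ put
\beq
 C_r(A)=\int d^3\sigma\,(\partial_rw)\,|\tilde A|^2,\qquad
 G_{rs}(A)=\int d^3\sigma\,(\partial_r\partial_sw)\,|\tilde A|^2. \label{3.8}
\eeq
The matrix $G$ is positive definite. The vector $\vec C(T_xA)$ is the gradient
in $\vec x$ of $\int d^3\sigma\,w(\vec\sigma+\vec x)|\tilde A(\vec\sigma)|^2$,
which is strictly convex and tends to infinity with $|\vec x|$. So there is a
unique $\vec X(A)$ with $\vec C(T_{-X}A)=0$, and
$\vec X(T_xA)=\vec X(A)+\vec x$.\medskip

Define the gradients by $dF=\la F',dA\ra$ and $dC_r=\la C'_r,dA\ra$. Explicitly,
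with $P_\perp$ the transverse projector,
\beq
 \hat F'=4\,|\vec k|\,\hat A\int_1^\infty\frac{d\mu}{\mu}\,
 n_\mu\,\chi^2(|\vec k|/\mu),\qquad
 C'_r=2\,\chi(|\vec\partial|)\,P_\perp\big[(\partial_rw)\,\tilde A\big].
 \label{3.9}
\eeq
Both are allowed values of $\Pi$. Two facts will be used repeatedly:\medskip

i) $F$, $\vec C$, $\nu$, $G$, $F'$ and $C'_r$ depend only on $\hat A$ in the
region $|\vec k|\geq1$;\medskip

ii) $\hat F'$ and $\hat C'_r$ vanish outside that region.\medskip

The generators $\vec P$ and $D$ are the pairings of $\Pi$ with the infinitesimal
translations and dilatations of $A$. The chain rule therefore gives
\beq
 P_s(A,C'_r)=G_{rs},\qquad \vec P(A,F')=0,\qquad D(A,F')=-\nu^2. \label{3.10}
\eeq
It follows that $\vec P$ and $D$ can be given any values $\vec\zeta$, $d$ by
adding to $\Pi$ a unique combination of the four gradients. We denote this
operation by
\bea
 R_{\zeta,d}(A,\Pi)&=&(A,\ \Pi+\lambda^rC'_r+\lambda_oF'),\nonumber\\
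 \vec\lambda&=&G^{-1}\big[\vec\zeta-\vec P(A,\Pi)\big],\qquad
 \lambda_o=\nu^{-2}\big[D(A,\Pi+\lambda^rC'_r)-d\big]. \label{3.11}
\eea
Its result depends on $\Pi$ only modulo the span of the gradients.

\subsection{The Internal Time}

The construction above needs $A\neq0$, while a non-zero configuration may have
$A=0$ at a given instant. The dilatation generator resolves this. Define
\beq
 {\cal N}=\{F=1,\ D=1\},\qquad
 {\cal N}_o=\{F=1,\ D=1,\ \vec C=0,\ \vec P=0\}. \label{3.12}
\eeq
For $z\in\Gamma^\times$ put
\beq
 t=\frac{D(z)-1}{E(z)}. \label{3.13}
\eeq
By Eq.(\ref{3.4}) this is the only $t$ for which $U_{-t}z$ has $D=1$. Since $D$
is linear in $A$, {\it the potential of $U_{-t}z$ is non-zero}. A unique
dilatation then brings $U_{-t}z$ to ${\cal N}$. Hence
\beq
 Z(M,t,y)=U_t\,\Delta_s\,y,\qquad s=\ln\frac{E(y)}{M}, \label{3.14}
\eeq
is a bijection from $(0,\infty)\times\mathbb R\times{\cal N}$ onto
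$\Gamma^\times$, and $E(Z)=M$. We apply Eq.(\ref{2.3}) twice. The dilatation
contributes nothing, because $D$ is constant on ${\cal N}$. So
\beq
 \Omega(Z)=dM\wedge dt+\Omega(y). \label{3.15}
\eeq
The variable $t$ plays the role of the time $X^\tau_{rad}$ of II, and $y$ is
constant in time.\medskip

We have $\vec P(Z)=0$ exactly when $\vec P(y)=0$. In that case a translation of
$Z$ leaves $M$ and $t$ fixed and translates $y$, and exactly one translate of
$y$ lies in ${\cal N}_o$. By Eq.(\ref{2.1}) each point of $\Sigma$ is therefore
uniquely of the form
\beq
 z_o=T_x\,Z(M,t,y),\qquad y\in{\cal N}_o,\qquad
 \vec x=\frac{\vec K(Z)}{E(Z)}. \label{3.16}
\eeq
Because $\vec P$ vanishes identically here, Eq.(\ref{2.3}) gives
\beq
 \Omega(z_o)=dM\wedge dt+\Omega(y). \label{3.17}
\eeq
Comparing Eqs.(\ref{3.15}) and (\ref{3.17}), we see that a canonical map from
${\cal N}_o$ onto ${\cal N}$ will give one from $\Sigma$ onto $\Gamma^\times$.

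\subsection{A Reservoir of Dipole Modes}

The surface ${\cal N}_o$ has three canonical pairs fewer than ${\cal N}$. We
take them from modes that $F$ and $\vec C$ do not see.\medskip

Choose a real smooth function $\beta(k)$ supported in $[\frac14,\frac34]$, with
$\sum_{j\in\mathbb Z}\beta^2(k+j/4)=1$. Fix an integer $\ell\geq1$, and let
$\vec u_r$ be the Cartesian unit vectors. For $n\geq0$ define the real
transverse fields
\beq
 \hat e_{nr}(\vec k)=\sqrt{\frac3\pi}\;\frac{\beta(|\vec k|)}{|\vec k|}\,
 \sin\big(8\pi(n+\ell)|\vec k|\big)\,P_\perp(\vec k)\,\vec u_r. \label{3.18}
\eeq
They are orthonormal. Indeed the angular integral gives
$\frac{8\pi}{3}\delta_{rs}$, and the condition on $\beta$ reduces the radial
integral to one period of the sines, which gives $\frac18\delta_{nn'}$. Under
rotations and reflections the index $r$ transforms as a vector index.\medskip

Let $V$ be the linear operator with
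\beq
 Ve_{0r}=0,\qquad Ve_{nr}=e_{n-1,r}\quad(n\geq1), \label{3.19}
\eeq
which is the identity on the orthogonal complement of these modes. Its adjoint
sends $e_{nr}$ to $e_{n+1,r}$, and $VV^\dagger=1$. With
$\xi_r=\la e_{0r},A\ra$ and $\zeta_r=\la e_{0r},\Pi\ra$ we have
\beq
 A=V^\dagger VA+\xi_re_{0r},\qquad \Pi=V^\dagger V\Pi+\zeta_re_{0r},\qquad
 \la V\Pi,V\,dA\ra=\la\Pi,dA\ra-\vec\zeta\cdot d\vec\xi. \label{3.20}
\eeq
By i) and ii), applying $V$ or $V^\dagger$ to $A$, or adding $e_{0r}$ to it,
changes none of $F$, $\vec C$, $\nu$, $G$, $F'$, $C'_r$. Moreover $V$ and
$V^\dagger$ leave the gradients fixed, and the gradients are orthogonal to
$e_{0r}$.\medskip

For $y=(A,\Pi)\in{\cal N}_o$ define
\beq
 \Psi(y)=T_\xi\;R_{\zeta,\,1-\xi\cdot\zeta}\,(VA,V\Pi). \label{3.21}
\eeq
By Eq.(\ref{3.4}) this point has $D=1$, so it lies in ${\cal N}$. Its center is
$\vec X=\vec\xi$ and its momentum is $\vec P=\vec\zeta$. The amplitudes of the
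mode removed by $V$ have become the position and the momentum of the field.
\medskip

{\it The map $\Psi$ is a bijection onto ${\cal N}$.} Given
$y'=(A',\Pi')\in{\cal N}$, put $\vec\xi=\vec X(A')$, $\vec\zeta=\vec P(y')$ and
$(A'',\Pi'')=T_{-\xi}\,y'$. Then
\beq
 y=R_{0,1}\big(V^\dagger A''+\xi_re_{0r},\ V^\dagger\Pi''+\zeta_re_{0r}\big)
 \label{3.22}
\eeq
lies in ${\cal N}_o$, and its $e_{0r}$ components are $\xi_r$, $\zeta_r$.
Applying $V$ to it gives $(A'',\Pi'')$ modulo the gradients. This pair already
has $\vec P=\vec\zeta$ and $D=1-\vec\xi\cdot\vec\zeta$, so $\Psi(y)=y'$.
Conversely, let $y'=\Psi(A,\Pi)$. By Eq.(\ref{3.20}) the argument of $R_{0,1}$
in Eq.(\ref{3.22}) is $(A,\Pi)$ modulo the gradients, so Eq.(\ref{3.22}) returns
$(A,\Pi)$.\medskip

{\it The map $\Psi$ preserves $\theta$.} A variable translation obeys
$\theta(T_\xi z)=\theta(z)+\vec P\cdot d\vec\xi$. Hence
\bea
 \theta(\Psi y)&=&\la V\Pi+\lambda^rC'_r+\lambda_oF',\,V\,dA\ra
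 +\vec\zeta\cdot d\vec\xi\nonumber\\
 &=&\la\Pi,dA\ra+\lambda^r\,dC_r+\lambda_o\,dF=\theta(y), \label{3.23}
\eea
because $F$ and $\vec C$ are constant on ${\cal N}_o$.\medskip

All the ingredients of $\Psi$ are covariant under rotations and reflections, so
$\Psi$ commutes with them. Evaluating Eq.(\ref{3.23}) on a rotating family gives
$\vec J(\Psi y)=\vec J(y)$ on ${\cal S}$, and then everywhere by continuity.

\subsection{The Relative Field}

We can now define the relative field of the configuration (\ref{3.16}):
\beq
 b=Z\big(M,t,\Psi(y)\big). \label{3.24}
\eeq
The map $z_o\mapsto b$ is a bijection from $\Sigma$ onto $\Gamma^\times$. It is
canonical by Eqs.(\ref{3.15}), (\ref{3.17}) and (\ref{3.23}). By construction
$E(b)=M$. Also $\vec J(b)=\vec J(z_o)$, since $U_t$, $\Delta_s$, $\Psi$ and
translations at zero momentum all preserve $\vec J$. The internal evolution
$z_o\mapsto U_\tau z_o$ shifts $t$ by $\tau$ and fixes $M$ and $y$, so it sends
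$b$ to $U_\tau b$. Together with Section IIA this proves the first result.
\bigskip

{\it Result A. Eqs.(\ref{2.4}), (\ref{2.5}), (\ref{3.16}) and (\ref{3.24})
define a canonical map $z\mapsto(\vec q,\vec p,b)$ from $\Gamma^\times$ onto
$\mathbb R^6\times\Gamma^\times$, which commutes with rotations and reflections.
One has $\Omega(z)=dp_r\wedge dq^r+\Omega(b)$, and the generators are given by
Eqs.(\ref{2.6}) with}
\beq
 M=E(b),\qquad \vec S=\vec J(b). \label{3.25}
\eeq
{\it The relative field is subject to no condition except $b\neq0$. In the
rest-frame time it satisfies the free Maxwell equations.}\bigskip

The domain cannot be enlarged within $\Gamma$. A collective coordinate must
shift under translations, which is impossible at the translation-invariant point
$z=0$.\medskip

The relative field can be kept close to the physical one. Fix $z_o$ and let
$\ell\to\infty$ in Eq.(\ref{3.18}). Then $\vec\xi\to0$, $\vec\zeta\to0$ and
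$(VA,V\Pi)\to(A,\Pi)$ in $\Gamma$, by Appendix B. Hence
$\Psi(y)\to R_{0,1}(y)=y$ and
\beq
 b\ \longrightarrow\ T_{-x}\,z_o. \label{3.26}
\eeq
For a given configuration and large $\ell$, the field $b$ is thus as close as we
wish to a rigid translate of the rest-frame field. The convergence is pointwise
in phase space, and we do not claim that it is uniform.

\section{N Charged Particles Coupled to the Electro-Magnetic Field}

\subsection{The Constraints before the Dressing Transformation}

In II the collective variables are identified only after dressing. They can also
be found in the original variables, with the Lee-Low-Pines transformation
\cite{LLP}. Let $z$ be the full transverse field and put
$\tilde z=T_{-\eta_+}z$. The Liouville form becomes
\beq
 \big[\vec\kappa_++\vec P(\tilde z)\big]\cdot d\vec\eta_+
 +\sum_a\vec\pi_a\cdot d\vec\rho_a+\theta(\tilde z). \label{4.1}
\eeq
Thus $\vec\rho_a$, $\vec\pi_a$, $\tilde z$ are canonical relative variables. By
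Eq.(\ref{2.1}) the constraints are solved by
\beq
 \vec\kappa_+=-\vec P(\tilde z),\qquad
 \vec\eta_+=\frac{\vec K_{tot}}{E_{tot}}\Big|_{\vec\eta_+=0}. \label{4.2}
\eeq
This holds for every $N\geq1$, wherever the total generators are defined and
$E_{tot}>0$.

\subsection{The Constraints after the Dressing Transformation}

Ref.\cite{I} gives, for Grassmann-valued charges, a canonical transformation to
dressed particles and a radiation field. After it each generator is the sum of
the Coulomb plus Darwin generator and the free radiation generator (Eq.(4.2) of
II). From now on we use only this structure: an arbitrary matter system, a field
$z\in\Gamma$, and additive generators.\medskip

Describe the matter by its own Newton-Wigner variables $\vec q_{mat}$,
$\vec p_{mat}$, $\vec\rho_a$, $\vec\pi_a$ of Section II. Write $m=M_{mat}$, and
now put $\tilde z=T_{-q_{mat}}z$. Let $E$, $\vec P$, $D$ denote the generators
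of $\tilde z$. By Eqs.(\ref{2.1}) and (\ref{2.6}) the total constraints are
solved by
\beq
 \vec p_{mat}=-\vec P,\qquad
 \vec q_{mat}=\frac1M\Big[\vec K(\tilde z)-
 \frac{\vec S_{mat}\times\vec P}{m+\sqrt{m^2+\vec P^2}}\Big], \label{4.3}
\eeq
where
\beq
 M=\sqrt{m^2+\vec P^2}+E,\qquad \vec S=\vec S_{mat}+\vec J(\tilde z).
 \label{4.4}
\eeq
By Eq.(\ref{2.3}) the terms containing $d\vec q_{mat}$ cancel in the symplectic
form, which reduces to $\sum_ad\pi_{ar}\wedge d\rho^r_a+\Omega(\tilde z)$.
Eq.(\ref{4.3}) replaces Eq.(4.11) of II, for any $N$ and any field in $\Gamma$.
The square root in Eq.(\ref{4.4}) is the recoil of the matter. It is the
effective interaction noted in II.

\subsection{Removing the Recoil}

Let $\tilde z\neq0$ and $\vec v=\vec P/E$, so that $|\vec v|<1$. Define
\beq
 \epsilon=M-m=E+\sqrt{m^2+E^2\vec v^{\,2}}-m,\qquad
 \vec Q=\epsilon\,\vec v. \label{4.5}
\eeq
At fixed $m$ and $\vec v$, the map $E\mapsto\epsilon$ is an increasing
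diffeomorphism of $(0,\infty)$. Solving for $E$ gives $E=e^s\epsilon$, with
\beq
 s(m,\epsilon,\vec Q)=\ln\frac{\epsilon+2m}
 {\epsilon+m+\sqrt{m^2+\vec v^{\,2}\,\epsilon\,(\epsilon+2m)}},\qquad
 \vec v=\vec Q/\epsilon. \label{4.6}
\eeq
The dilated field $\Delta_s\tilde z$ has energy $\epsilon$ and momentum
$\vec Q$. This dilatation is not canonical by itself, because $s$ depends on the
configuration. We correct it with the flows of the three commuting quantities on
which $s$ depends.\medskip

Let $s_m$, $s_\epsilon$, $\vec s_Q$ be the partial derivatives of
$s(m,\epsilon,\vec Q)$, and let $\varphi_u$ be the flow of $M_{mat}$. Define
\beq
 b=U_{Ds_\epsilon}\,T_{D\vec s_Q}\,\Delta_s\,\tilde z,\qquad
 (\vec\rho\,'_a,\vec\pi'_a)=\varphi_{Ds_m}(\vec\rho_a,\vec\pi_a). \label{4.7}
\eeq
The three flows preserve $m$, $\epsilon$ and $\vec Q$. By Eq.(\ref{2.3}) the
symplectic form changes by
\bea
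 &&dD\wedge ds+dm\wedge d(Ds_m)+d\epsilon\wedge d(Ds_\epsilon)
 +dQ_r\wedge d(Ds_Q^r)\nonumber\\
 &&\qquad=\ dD\wedge ds-d(D\,ds)\ =\ 0. \label{4.8}
\eea

To invert Eq.(\ref{4.7}), we read $m$, $\epsilon=E(b)$ and $\vec Q=\vec P(b)$
from the new variables. This determines $s$ and its derivatives. By
Eq.(\ref{3.4}),
\beq
 D(b)=D\,\big(1+\epsilon\,s_\epsilon+\vec Q\cdot\vec s_Q\big)
 =D\;\frac{\partial\ln E}{\partial\ln\epsilon}\Big|_{m,\vec v}. \label{4.9}
\eeq
The last factor is positive, so $D$ is determined as well. All the flows can
then be undone, for any $b\in\Gamma^\times$.\medskip

The transformation extends continuously to $\tilde z=0$. As a function of $m$,
$\epsilon$, $\vec v$, the quantity $s$ is smooth up to $\epsilon=0$ and
$|\vec v|=1$, and it vanishes at $\epsilon=0$. So $s_m$, $s_\epsilon$ and
$\vec s_Q$ stay bounded as $\epsilon\to0$, and the factor in Eq.(\ref{4.9})
tends to 1. Since $D$ is quadratic in the field, all the parameters in
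Eq.(\ref{4.7}) tend to zero with the field. The same holds for the inverse.
\medskip

Finally, $\vec s_Q$ is parallel to $\vec Q$, so $\vec J(b)=\vec J(\tilde z)$ by
Eq.(\ref{2.1}). The flow $\varphi_u$ preserves $\vec S_{mat}$.

\subsection{The Final Canonical Basis}

We now apply Section IIA to the whole system and drop the primes.\bigskip

{\it Result B. Consider a matter system of $N\geq1$ particles and a radiation
field in $\Gamma$, with additive generators. Eqs.(\ref{2.4}), (\ref{2.5}),
(\ref{4.3}) and (\ref{4.7}) give a homeomorphism of their phase space onto the
space of the following independent variables:

a) the Newton-Wigner pair $\vec q$, $\vec p$ of the whole system;

b) the relative variables $\vec\rho_a$, $\vec\pi_a$ of the matter, with the same
range as in the absence of radiation;

c) an arbitrary field $b\in\Gamma$.

\noindent The map is canonical wherever the radiation field is non-zero. The
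generators are given by Eqs.(\ref{2.6}) and (\ref{1.2}). In the rest-frame time
the matter variables evolve with $M_{mat}$ alone, and $b$ satisfies the free
Maxwell equations.}\bigskip

Result A is the case $N=0$ of Eq.(\ref{1.2}), with $M_{mat}=0$.\medskip

For Grassmann-valued charges we take the field in ${\cal S}$ and impose the
condition of being non-zero on its charge-free part. All the maps above are then
smooth, so they extend to nilpotent arguments by their finite Taylor expansions,
and the same identities hold. The world-lines are recovered by inverting
Eq.(\ref{4.7}), using Eqs.(\ref{4.3}) and (\ref{2.4}), and undoing the dressing
transformation of Ref.\cite{I}.

\section{Conclusions}

The integral conditions met in Refs.\cite{II,LM,LuM} belong to the modulus-phase
method and are not needed to separate the center of mass of a field. One
canonical chart covers all non-zero radiation fields with absolutely convergent
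energy and boost integrals. In it the field is a free massive system with spin,
whose internal structure is another free radiation field. With matter present,
the recoil coupling left by the rest-frame conditions can be transformed away
exactly.\medskip

These results have limits. The transformations are non-local. The one of Section
III depends on the choice of $\chi$, $\beta$, $\ell$ and the units, and it
contains two implicit equations, for the size and the center, each with a unique
solution. The application of Result B to charged particles rests on the
generators and the dressing transformation of Refs.\cite{CL,I}. It therefore
shares their Grassmann regularization and says nothing about radiation reaction.
For the massive field the relative variables are unconstrained, but we have not
made the mass quadratic in them. We have not considered quantization, nor the
multipole and electric dipole questions of II.

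\appendix

\section{Relative Variables for the Klein-Gordon Field}

Let $A$ now be a real scalar field of mass $m_o\geq0$, and put
$\omega=\sqrt{m_o^2+\vec k^2}$. Define $\Gamma$ by
$a=\omega\hat A+i\hat\Pi\in H^\alpha$. Define ${\cal S}$ by Eq.(\ref{3.5}), with
$|\vec k|^{|I|}$ replaced by $\omega^{|I|}$; for $m_o>0$ we take $a$ smooth
everywhere, so that ${\cal S}$ is the Schwartz space. The Poincar\'e group acts
on $\Gamma$, and the 4-momentum is time-like on $\Gamma^\times$. So Section IIA
applies.\medskip

In Sections IIIB-IIIE we make three changes.\medskip

a) We omit $P_\perp$ and replace $\vec B$ by $\vec\partial A$. In
Eq.(\ref{3.18}) we replace $P_\perp\vec u_r$ by $i\sqrt2\,k_r/|\vec k|$. The
modes are again real and orthonormal, and they transform as vectors.\medskip

b) In Eqs.(\ref{3.13})-(\ref{3.15}) we use the {\it massless} energy
$E_o=\frac12\int d^3\sigma\,[\Pi^2+(\vec\partial A)^2]$ and its flow $U_t$,
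whatever the value of $m_o$. The first argument of $Z$ is then the value of
$E_o$. The relations among $E_o$, $D$, $\vec P$, $\vec J$ are unchanged.\medskip

c) In Eq.(\ref{3.16}) we compute $\vec x=\vec K/E$ with the true energy density.
\medskip

For $m_o>0$ we must check that $U_t$ and $\Delta_s$ preserve $\Gamma$ and
${\cal S}$. On the pair $(\omega\hat A,\hat\Pi)$ the flow $U_t$ acts as a matrix
with entries $\cos kt$, $\omega\sin(kt)/k$ and $-k\sin(kt)/\omega$, where
$k=|\vec k|$. The dilatation acts as a rescaling combined with the factor
$\omega(\vec k)/\omega(e^s\vec k)$. All these multipliers are smooth and bounded,
with bounded derivatives, so Appendix B applies.\medskip

The true generators enter the proof of Section III only through
Eq.(\ref{2.1}), in the choice of $\vec x$. That choice does not affect
Eq.(\ref{3.17}). We obtain the following statement.\bigskip

{\it Result C. For every $m_o\geq0$, the map $z\mapsto(\vec q,\vec p,b)$ is
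canonical from $\Gamma^\times$ onto $\mathbb R^6\times\Gamma^\times$ and commutes
with rotations and reflections. The generators are given by Eqs.(\ref{2.6}) with}
\beq
 \vec S=\vec J(b),\qquad
 M=E_o(b)+\frac{m_o^2}{2}\int d^3\sigma\,A_o^2, \label{a1}
\eeq
{\it where $A_o$ is the field of the configuration $z_o$ corresponding to $b$.}
\bigskip

The same variables $b$ solve the constraints (\ref{1.1}) in the presence of a
self-interaction potential, wherever $\vec K$ is finite and $0<E<\infty$. Only
$\vec x$ and $M$ change.

\section{Continuity and Smoothness of the Transformations}

An operator bounded on $L^2$ and on $H^1$ is bounded on $H^\alpha$, by
interpolation. We use this throughout.\medskip

1) {\it Multipliers and generators.} Hardy's inequality reads
$\int d^3k\,|a|^2/\vec k^2\leq4\int d^3k\,|\vec\partial a|^2$. It shows that a
bounded multiplier whose gradient is $O(1+1/|\vec k|)$ is bounded on $H^1$, and
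hence on $H^\alpha$. This covers $P_\perp$ and $\vec k/|\vec k|$. It gives the
equivalence of the two definitions of $\Gamma$ and the density of ${\cal S}$.

Interpolating Hardy's inequality, we find that $\int d^3k\,|a|^2/|\vec k|$ is
bounded by a constant times $\|a\|^2_{H^{1/2}}$. So $\Omega$ is continuous on
$\Gamma$. With $u=|\vec k|\hat A$ we have
\beq
 D=\int d^3k\;\hat\Pi^*\cdot\frac{1+\vec k\cdot\vec\partial_k}{|\vec k|}\,u.
 \label{b1}
\eeq
This is continuous because $\vec\partial_k$ maps $H^{1/2}$ to $H^{-1/2}$. The
same argument applies to $\vec J$. The continuity of $E$, $\vec P$, $\vec K$ is
immediate.\medskip

2) {\it Group actions.} The maps $T_x$ and $U_t$ multiply $a$ by
$e^{-i\vec k\cdot\vec x}$ and $e^{-i|\vec k|t}$, and $\Delta_s$ sends
$a(\vec k)$ to $e^sa(e^s\vec k)$. A Lorentz transformation is a bi-Lipschitz
change of the variable $\vec k$. For the radiation field it is followed by a
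matrix multiplier, smooth for $\vec k\neq0$ and homogeneous of degree zero, which
restores the gauge.

These operators are bounded on $\Gamma$, locally uniformly in the group
parameters. They and their generators preserve ${\cal S}$, where the action is
smooth. By density the action on $\Gamma$ is jointly continuous, and the
transformation laws of the generators hold on all of $\Gamma$.\medskip

3) {\it The gradients.} By Eq.(\ref{3.9}), $\hat F'=g(|\vec k|)\,u$, where $g$
vanishes for $|\vec k|\leq1$. Since $n_\mu\leq\|\vec B\|^2_{L^2}/\mu$, the
function $g$ and each of its derivatives are bounded by a constant times
$\|\vec B\|^2_{L^2}$. They depend continuously on $A$ in the supremum norm,
because
\beq
 |n_\mu(A_1)-n_\mu(A_2)|\leq\mu^{-1}
 \big(\|\vec B_1\|_{L^2}+\|\vec B_2\|_{L^2}\big)\,\|\vec B_1-\vec B_2\|_{L^2}.
 \label{b2}
\eeq
So $\hat F'\in H^\alpha$, continuously in $A$.

The field $\tilde A$ has Fourier transform $(\chi/|\vec k|)\,u\in H^\alpha$.
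Thus $(1+|\vec\sigma|)^\alpha\tilde A\in L^2$, and the convex function of
Section IIIB is finite. Multiplication by the bounded function $\partial_rw$
preserves this weighted space. So $\hat C'_r\in H^\alpha$, continuously in $A$.

On ${\cal S}$ the fields $\tilde A$, $F'$, $C'_r$ are Schwartz functions. They,
together with $F$, $\vec C$, $\nu$ and $G$, are continuous polynomials in $A$,
and hence smooth. Eqs.(\ref{3.10}) hold on ${\cal S}$ by the chain rule and on
$\Gamma$ by density.\medskip

4) {\it The reservoir.} Up to a constant, $\xi_{nr}=\la e_{nr},A\ra$ is a sine
Fourier coefficient of the periodization, with period $\frac14$, of
$k\,\beta(k)$ times the angular average of $\hat A_r$. For a scalar field the
average is that of $-i\hat A\,k_r/|\vec k|$. Conversely,
$\sum\xi_{nr}\hat e_{nr}$ is a sine series in $|\vec k|$ multiplied by fixed
smooth functions supported in a shell. Parseval's identity for a function and
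its derivative, followed by interpolation, gives
\beq
 \sum_{n,r}(n+\ell)^{2\alpha}\xi_{nr}^2\leq c_1\,\|u\|^2_{H^\alpha},\qquad
 \Big\|\sum_{n,r}\xi_{nr}\hat e_{nr}\Big\|^2_{H^\alpha}
 \leq c_2\sum_{n,r}(n+\ell)^{2\alpha}\xi_{nr}^2, \label{b3}
\eeq
with constants independent of $\ell$. The same bounds hold for $\Pi$. On
${\cal S}$ they hold with any number of derivatives.

Shifts are bounded on these weighted sequence spaces, so $V$ and $V^\dagger$ are
continuous on $\Gamma$ and on ${\cal S}$. Moreover
$VA-A=\sum(\xi_{n+1,r}-\xi_{nr})\,e_{nr}$ is controlled by a tail of a convergent
series. It tends to zero as $\ell\to\infty$, which is the fact used in
Eq.(\ref{3.26}).\medskip

5) {\it The implicit functions.} The size is fixed by $F(\Delta_sA)=1$ and the
center by $\vec C(T_xA)=0$. The left sides and their derivatives in $s$ and
$\vec x$ are jointly continuous on $\Gamma$. At the solutions these derivatives
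are $-\nu^2$ and $G$, which are invertible. By the implicit function theorem in
the finite-dimensional unknown, the solutions are continuous on $\Gamma$ and
smooth along smooth families in ${\cal S}$.

Every map in Sections IIA, III, IVB and IVC, and every inverse, is composed of
these functions, the operations 1)-4), the flows of the matter system, and
smooth functions of finitely many variables. This proves the regularity claimed
in the text.

\end{document}
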